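\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Eigenvalue Dynamics of a Central Wishart Matrix\\ under Arbitrary Entrywise Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two samples of a central complex Wishart process in which each entry of the underlying $N_R\times N_T$ Gaussian matrix has its own correlation coefficient $\rho_{mn}$. When all coefficients equal $\rho$, we give the joint cdf of any two ordered eigenvalues in closed form. Our main result is that the same formula holds for every array $\bR=[\rho_{mn}]$, with $|\rho|^2$ replaced by $\|\bR\|^2/(N_RN_T)$, up to an error whose worst-case order we determine for each eigenvalue and each matrix size. With $s=\min(N_R,N_T)$ and $t=\max(N_R,N_T)$, this order is $s^{-1/3}$ for the largest eigenvalue and $\min(s,t-s+1)^{-1/3}$ for the smallest. No other effective coefficient achieves a smaller order. As an application, we find the decorrelation threshold and the large-system limit of the best parallel channel of a multiple-input multiple-output (MIMO) system, with no assumption on $\bR$.
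\end{abstract}

\section{Introduction}
\subsection{Related work}
In Rayleigh fading, the gains of the parallel channels of a MIMO link are the eigenvalues of a complex Wishart (CW) matrix. Their variation in time or frequency is described by the joint law of the eigenvalues of two correlated samples of this matrix. If all channel entries share one correlation coefficient $\rho$, the joint pdf of all the eigenvalues is known \cite{SG,WA,MSSC} and has the determinantal form studied in \cite{EM}. Lopez-Martinez, Martos-Naya, Paris and Goldsmith \cite{LM} obtained closed-form bivariate cdfs for the largest and for the smallest eigenvalue in this model. They left two problems open: unequal coefficients, for which they considered a closed form unlikely, and the limit of many antennas.

Both problems have partial answers. For real Gaussian matrices correlated through multiplication by a matrix on one side, Notarnicola \cite{No} found an orthogonality relation that expresses the joint law as an infinite series. It does not cover general arrays of coefficients. For equal coefficients, the largest eigenvalue converges to the Airy process \cite{HZ}; see \cite{So} for Wigner matrices.

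Unequal coefficients also arise in the study of noise sensitivity \cite{BKS,Ch}. The top eigenvector of an $n\times n$ Wigner matrix decorrelates when many more than $n^{5/3}$ randomly chosen entries are resampled \cite{BLZ}, and there is an analogue for covariance matrices \cite{Wa}. Zhu and Kunisky \cite{ZK} allow randomly chosen blocks, and ask about arbitrary deterministic sets of entries. Kolupaiev \cite{Ko} gives conditions under which two correlated Hermitian matrices have asymptotically independent local statistics, and \cite{BCE} treats nested minors. These works allow non-Gaussian entries, which we do not. We know of no earlier result that identifies the joint eigenvalue law for a general array of coefficients.

\subsection{Contributions}
\begin{enumerate}
\item We extend the closed forms of \cite{LM} to every pair of ordered eigenvalues (Theorem~\ref{t1}). This step uses standard determinantal methods and supplies the reference law for the rest of the paper.
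\item We prove that this law approximates the joint cdf under \emph{any} array of complex coefficients, with an explicit effective coefficient and a non-asymptotic error bound (Theorem~\ref{t2}). This is the main result.
\item We prove a matching lower bound for every eigenvalue and all $2\le s\le t$ (Theorem~\ref{t3}).
\item We deduce the large-system behavior of the largest eigenvalue for all arrays (Corollary~\ref{c1}). In particular, its decorrelation threshold has the same order for every deterministic set of resampled entries. This is an analogue of the question in \cite{ZK} for eigenvalues of Gaussian matrices.
\end{enumerate}
As in \cite{BKS,Ch}, we expand events in orthogonal polynomials and estimate the weight at each degree. The new step is to show that, on functions of the spectrum, an arbitrary array acts almost as a scalar at each degree well below $s$.

Section~\ref{s2} states the results, Section~\ref{s3} applies them to MIMO systems, and Sections~\ref{s4} and~\ref{s5} contain examples and conclusions. All proofs are in the appendices.

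\section{Statistical analysis}\label{s2}
\subsection{Notation and preliminaries}
Let $s=\min(N_R,N_T)$, $t=\max(N_R,N_T)$ and $a=t-s$. Transposing if necessary, we take all channel matrices to be $s\times t$. For a matrix, $\|\cdot\|$ is the largest singular value and ${}^{\mathcal H}$ is the Hermitian transpose. For a function, $\|\cdot\|$ is the $L^2$ norm. The letters $C,c$ denote positive absolute constants that may change between occurrences, and $A\asymp B$ means $cB\le A\le CB$. We write $I_a$ for the modified Bessel function and
\[
Q_1(A,B)=\int_B^\infty z\,e^{-(z^2+A^2)/2}I_0(Az)\,dz
\]
for the Marcum $Q$-function.

\subsection{Definitions}
Let $\bH_1$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries, and let $\lambda_1\ge\dots\ge\lambda_s$ be the eigenvalues of $\bH_1\bH_1^{\mathcal H}$. The cdf, pdf, mean and standard deviation of $\lambda_i$ are $F_i$, $p_i$, $\mu_i$ and $\varsigma_i$.

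\begin{definition}
A \emph{correlation profile} is a matrix $\bR=[\rho_{mn}]\in\mathbb C^{s\times t}$ with all $|\rho_{mn}|\le1$. Its \emph{effective coefficient} is
\[
r(\bR)=\frac{\|\bR\|^2}{st}\in[0,1].
\]
\end{definition}

\begin{definition}
The \emph{resolution} of the $i$th eigenvalue is $\theta_i=\sqrt{\mu_i/(s\,\varsigma_i^2)}$.
\end{definition}

Up to a constant, $\theta_i$ is the ratio of $s^{-1/2}$ to the fluctuation of $\sqrt{\lambda_i}$. It depends only on the marginal law, and known limit theorems give its order.

\begin{proposition}\label{p1}
For all $i\le s\le t$ we have $(2s)^{-1/2}\le\theta_i\le C$, and
\[
\theta_1\asymp s^{-1/3},\qquad \theta_s\asymp\min(s,t-s+1)^{-1/3}.
\]
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{aF}.\end{IEEEproof}

\subsection{Problem Statement}
Given a profile $\bR$ and an independent copy $\mathbf\Xi$ of $\bH_1$, define the second sample by
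\begin{equation}\label{model}
(\bH_2)_{mn}=\rho_{mn}(\bH_1)_{mn}+\sqrt{1-|\rho_{mn}|^2}\;\Xi_{mn}.
\end{equation}
Let $\varphi_1\ge\dots\ge\varphi_s$ be the eigenvalues of $\bH_2\bH_2^{\mathcal H}$. We seek
\[
F^{\bR}_{ij}(x,y)=\Pr\{\lambda_i\le x,\ \varphi_j\le y\},\qquad x,y\ge0 .
\]
If all $\rho_{mn}$ equal $\rho$, this cdf depends only on $r=|\rho|^2=r(\bR)$, and we denote it by $F^{(r)}_{ij}$. This \emph{equicorrelated} model is the one in \cite{LM}. For $r=0$ the two spectra are independent, and for $r=1$ they coincide.

\subsection{Main Results}
We begin with the equicorrelated model. For $u,v,w>0$ with $\delta=uv-w>0$, put
\[
G_{x,y}(u,v,w)=\frac{e^{-\delta x/v}}{\delta}\,Q_1\!\Big(\sqrt{2wx/v},\sqrt{2vy}\Big)
+\frac{e^{-\delta y/u}}{\delta}\Big[1-Q_1\!\Big(\sqrt{2ux},\sqrt{2wy/u}\Big)\Big].
\]

\begin{theorem}\label{t1}
Let $0<r<1$ and $\kappa=1/(1-r)$. Let $\bM(x,y)$ be the $s\times s$ matrix with entries
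\[
M_{pq}(x,y)=(-\partial_u)^p(-\partial_v)^q\,\partial_w^{\,a}\,G_{\kappa x,\kappa y}(u,v,w)\Big|_{(1,1,r)},\qquad 0\le p,q<s .
\]
Then $F^{(r)}_{ij}(x,y)$ is the sum of the coefficients of $z_1^mz_2^n$, over $m<i$ and $n<j$, in the polynomial
\begin{equation}\label{gen}
\frac{\det\big[\bM(0,0)+(z_1-1)\bM(x,0)+(z_2-1)\bM(0,y)+(z_1-1)(z_2-1)\bM(x,y)\big]}{\det\bM(0,0)} .
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{aA}.\end{IEEEproof}

The derivatives of $Q_1$ involve only elementary and Bessel functions. Hence, for any matrix size, (\ref{gen}) requires just two values of $Q_1$ and one value each of $I_0$ and $I_1$. Its constant term and its coefficient of $z_1^sz_2^s$ are the distributions in Theorems 1 and 2 of \cite{LM}.

The next theorem removes the assumption of equal coefficients.

\begin{theorem}\label{t2}
For all $s\le t$, every profile $\bR$ and all $i,j$,
\begin{equation}\label{main}
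\sup_{x,y}\big|F^{\bR}_{ij}(x,y)-F^{(r(\bR))}_{ij}(x,y)\big|\le C\sqrt{\theta_i\theta_j}.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{aE}.\end{IEEEproof}

For $i=j$ the order of this bound is optimal, even if the effective coefficient may be chosen freely.

\begin{theorem}\label{t3}
There is an absolute constant $\eta\in(0,1)$ with the following property. Let $2\le s\le t$, and let $\bR$ have entries $\sqrt{1-\eta}$ in its first row and $1$ elsewhere. Then, for every $i$ and every $r\in[0,1]$,
\[
\sup_{x,y}\big|F^{\bR}_{ii}(x,y)-F^{(r)}_{ii}(x,y)\big|\ge\eta\,\theta_i .
\]
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{aF}.\end{IEEEproof}

Together, the two theorems give
\[
\sup_{\bR}\ \inf_{r}\ \sup_{x,y}\big|F^{\bR}_{ii}-F^{(r)}_{ii}\big|\asymp\theta_i\qquad(2\le s\le t,\ 1\le i\le s).
\]
Thus a single coefficient describes the largest eigenvalue under all profiles if and only if $s\to\infty$. It describes the smallest eigenvalue under all profiles if and only if both $s\to\infty$ and $t-s\to\infty$.

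\section{Application to MIMO Systems}\label{s3}
\subsection{Outage and level crossing statistics}
For a normalized threshold $x$, the $i$th parallel channel is in outage at both samples with probability $F^{\bR}_{ii}(x,x)$. It crosses the threshold upwards between the samples with probability $F_i(x)-F^{\bR}_{ii}(x,x)$, which is the quantity behind the level crossing rate in \cite{LM}. Evaluating (\ref{gen}) at $r(\bR)$ gives both probabilities within $C\theta_i$, whatever the Doppler or delay spreads of the individual links.

\subsection{Decorrelation and the large-system limit}
\begin{corollary}\label{c1}
Let $\bR$ be any profile and $r=r(\bR)$.
\begin{enumerate}
\item[(a)] For all $x$, $\ \Pr\{\lambda_i\le x<\varphi_i\}\le C\theta_i\big(1+\sqrt{s(1-r)}\big)$.
\item[(b)] If $r<1$, then $|F^{\bR}_{ij}(x,y)-F_i(x)F_j(y)|\le C\sqrt{\theta_i\theta_j}/(1-r)$ for all $x,y$.
\item[(c)] Let $s\to\infty$ with $t/s\to\gamma\in(1,\infty)$, and put $b=\sqrt s+\sqrt t$. If $(1-r)(st)^{1/3}b^{-2/3}\to u\in[0,\infty)$, then
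\[
(st)^{1/6}b^{-4/3}\big(\lambda_1-b^2,\ \varphi_1-b^2\big)\Rightarrow\big(\mathcal A(0),\mathcal A(u)\big),
\]
where $\mathcal A$ is the stationary Airy$_2$ process, with local variance $2$ per unit time.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{aE}.\end{IEEEproof}

So the best channel is asymptotically unchanged if $1-r\ll s^{-1/3}$, and asymptotically independent of its earlier value if $1-r\gg s^{-1/3}$.

\section{Examples and discussion}\label{s4}
Suppose first that the $N_R$ receivers have Doppler frequencies $f_1,\dots,f_{N_R}$, and that the samples are a time $\tau$ apart. In Clarke's model the profile has rank one, and
\[
r=\frac1{N_R}\sum_m J_0^2(2\pi f_m\tau).
\]
This is the case of a non-scalar diagonal correlation matrix raised in \cite{LM}.

Suppose next that a fixed set containing a fraction $p$ of the entries is resampled, so that $\rho_{mn}\in\{0,1\}$. Constant test vectors and the Frobenius norm give $(1-p)^2\le r\le1-p$. The threshold for $\lambda_1$ is therefore $p\asymp s^{-1/3}$ for every such set.

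The limit law does depend on the shape of the set. Whole rows give $r=1-p$. A set that meets all rows equally and all columns equally gives $r=(1-p)^2$. The two profiles have the same entries up to rearrangement, but their Airy times differ by a factor of two. Hence no entrywise average of the coefficients can replace $r(\bR)$.

\section{Conclusions}\label{s5}
The equicorrelated closed form describes the ordered eigenvalues under every correlation profile, and $\theta_i$ is the exact order of its worst-case error. For unequal coefficients our formula is an approximation: Theorem~\ref{t3} rules out an exact formula within the equicorrelated family, but not one of another type. We have not computed the absolute constants, so the bounds are informative mainly for large arrays. We do not claim that (\ref{main}) is sharp for $i\ne j$. Correlation between different entries remains open.

\appendices
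\section{Joint cdf under equal correlation}\label{aA}
By \cite{SG,WA}, the joint pdf of the two spectra is proportional to
\[
\det[\lambda_i^{\,p}]\,\det[\psi(\kappa\lambda_i,\kappa\varphi_j)]\,\det[\varphi_j^{\,q}],\qquad
\psi(\xi,\zeta)=e^{-\xi-\zeta}(\xi\zeta/r)^{a/2}I_a(2\sqrt{r\xi\zeta}),
\]
where $0\le p,q<s$. Let $\nu$ count the $\lambda_i>x$, and let $\nu'$ count the $\varphi_j>y$. Write $z^{\one\{\xi>x\}}=1+(z-1)\one\{\xi>x\}$, and apply Andr\'eief's identity in $\varphi$ and then in $\lambda$. This shows that $\E[z_1^\nu z_2^{\nu'}]$ equals (\ref{gen}), with
\[
M_{pq}(x,y)=\int_{\kappa x}^\infty\!\int_{\kappa y}^\infty\xi^p\zeta^q\psi(\xi,\zeta)\,d\zeta\,d\xi .
\]
Also, $\{\lambda_i\le x,\varphi_j\le y\}=\{\nu<i,\nu'<j\}$.

The power series of $I_0$ gives $\psi=\partial_w^a[e^{-\xi-\zeta}I_0(2\sqrt{w\xi\zeta})]$ at $w=r$. It remains to check that
\[
G_{x,y}=\int_x^\infty\!\int_y^\infty e^{-u\xi-v\zeta}I_0(2\sqrt{w\xi\zeta})\,d\zeta\,d\xi ,
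\]
which is a rescaling of the bivariate Rayleigh formula \cite{SBS}. Both sides vanish as $x\to\infty$. Since $\partial_AQ_1(A,B)=Be^{-(A^2+B^2)/2}I_1(AB)$, the two Bessel terms in $\partial_xG_{x,y}$ cancel. Both sides then have $x$-derivative $-v^{-1}e^{-\delta x/v}Q_1(\sqrt{2wx/v},\sqrt{2vy})$. This proves Theorem~\ref{t1}.

\section{Estimates for a single Wishart matrix}\label{aB}
Let $\phi_q(x)=\sqrt{q!/(q+a)!}\,L_q^a(x)x^{a/2}e^{-x/2}$ be the orthonormal Laguerre functions. Put
\[
K_q=\sum_{p<q}\phi_p^2,\qquad b_q=\sqrt{q(q+a)},\qquad \bar x_q=2q+a+1,\qquad D=x\tfrac{d}{dx}+\tfrac12 .
\]
Recall that $K_s=\sum_ip_i$. The classical identities \cite[Ch.~18]{DLMF} read
\begin{gather}
(\bar x_q-x)\phi_q=b_{q+1}\phi_{q+1}+b_q\phi_{q-1},\qquad 2D\phi_q=b_{q+1}\phi_{q+1}-b_q\phi_{q-1},\label{rec}\\
x(x\phi_q')'=V_q\phi_q,\qquad V_q=\tfrac14(x-a)^2-(q+\tfrac12)x .\label{ode}
\end{gather}

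\begin{lemma}\label{l1}
The following hold.
\begin{enumerate}
\item[(a)] $p_i(x)\le C\varsigma_i^{-1}e^{-c|x-\mu_i|/\varsigma_i}$, $\ \varsigma_i\le C\mu_i$, and $\varsigma_i^2\le2\mu_i$.
\item[(b)] $\mu_i\asymp\mu_{i+1}$ and $\theta_i\asymp\theta_{i+1}$ for $i<s$.
\item[(c)] $\mu_i\le Ct$ and $\E(\lambda_i-a)^2+1\le Cs\mu_i$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) The joint pdf is proportional to $\prod_l\lambda_l^ae^{-\lambda_l}\prod_{l<l'}(\lambda_l-\lambda_{l'})^2$, which is log-concave on the ordered chamber (an observation also used in \cite{BKM}). By Pr\'ekopa's theorem, $p_i$ is log-concave. A log-concave pdf with mean $0$ and variance $1$ is at most $Ce^{-c|x|}$ \cite{LV}, which gives the first bound. The second follows from $\frac12\le\Pr\{0\le\lambda_i\le2\mu_i\}\le C\mu_i/\varsigma_i$. The third is the Gaussian Poincar\'e inequality, since $\sqrt{\lambda_i}$ is $1$-Lipschitz.

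(b) Given the other eigenvalues, $(\lambda_i,\lambda_{i+1})$ has pdf proportional to $(y-z)^2\omega(y)\omega(z)$ on $y>z$, for a log-concave pdf $\omega$. After an affine change of variable, $\omega$ has mean $0$ and variance $1$, and the constant of proportionality is $1$. Then $\E(y-z)^2\le C$. Each marginal pdf is at most $(1+y^2)\omega(y)\le C$, so each marginal variance is at least $c$. Undoing the change of variable and averaging,
\[
\E(\lambda_i-\lambda_{i+1})^2\le C\min(\varsigma_i^2,\varsigma_{i+1}^2).
\]
Hence $\varsigma_i\asymp\varsigma_{i+1}$ and $\mu_{i+1}\le\mu_i\le\mu_{i+1}+C\varsigma_{i+1}\le C\mu_{i+1}$.

(c) The standard bound $\E\|\bH_1\bH_1^{\mathcal H}-t\mathbf I\|\le C\sqrt{st}$ (apply \cite[Thm.~4.6.1]{Ve} to the stacked real and imaginary parts) gives $|\mu_i-t|\le C\sqrt{st}$. Next, $|L_q^a(x)|\le\binom{q+a}{q}e^{x/2}$ \cite[18.14.8]{DLMF} gives $\phi_q^2\le(tx)^a/a!^2$ for $q<s$. Therefore
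\[
\Pr\{\lambda_s\le x\}\le\int_0^xK_s\le(a+1)\Big(\frac{e^2tx}{(a+1)^2}\Big)^{a+1}.
\]
This is at most $1/4$ at $x=(a+1)^2/(4e^2t)$, so $(a+1)^2\le Ct\mu_s$.

If $t/s$ exceeds a large constant, then $\mu_i\ge t/2$ and $(\mu_i-a)^2+1\le Cst\le Cs\mu_i$. Otherwise $t\le Cs$, and $(\mu_i-a)^2+1\le\mu_i^2+(a+1)^2\le Cs\mu_i$. Finally add $\varsigma_i^2\le2\mu_i$.
\end{IEEEproof}

Put $p_i^*=p_{i-1}+p_i+p_{i+1}$, with $p_0=p_{s+1}=0$. Lemma~\ref{l1} implies
\begin{equation}\label{dens}
\sqrt x\,p_i(x)\le C\sqrt s\,\theta_i,\qquad xp_i^*(x)\le C\sqrt{st}\,\theta_i,\qquad \theta_i\ge(2s)^{-1/2},\qquad \Pr\{\lambda_i\le z\mu_i\}\le Cz .
\end{equation}

\begin{lemma}\label{l2}
Let $\chi_q=\int_x^\infty\phi_q^2$. For all $a,q\ge0$ and $x>0$,
\[
\chi_q(1-\chi_q)\le\frac{CxK_{q+1}(x)}{b_{q+1}},\qquad
\sum_{q<s}(D\phi_q)^2(x)\le C\big(sx+(x-a)^2+1\big)K_s(x).
\]
\end{lemma}
\begin{IEEEproof}
We have
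\begin{equation}\label{son}
x(K_q+K_{q+1})=\int_x^\infty(z-\bar x_q)\phi_q^2(z)\,dz=2\big[(x\phi_q')^2-V_q\phi_q^2\big].
\end{equation}
Indeed, (\ref{rec}) gives $(xK_q)'=b_q\phi_{q-1}\phi_q$. Together with (\ref{ode}), this shows that all three expressions have derivative $(\bar x_q-x)\phi_q^2$, and all vanish at infinity. Thus $(x\phi_q')^2\le xK_s+\frac14(x-a)^2\phi_q^2$ for $q<s$. Summing gives the second claim.

Let $Z$ have pdf $\phi_q^2$, so that $\E Z=\bar x_q$. The integral in (\ref{son}) equals
\[
\chi_q(1-\chi_q)\big(\E[Z\mid Z>x]-\E[Z\mid Z\le x]\big).
\]
If $x\ge\bar x_q$, the last factor is at least $\E[Z-\bar x_q\mid Z>\bar x_q]\ge\frac12\E|Z-\bar x_q|$. The case $x<\bar x_q$ is symmetric. By (\ref{rec}), $\E(Z-\bar x_q)^2\ge b_{q+1}^2$ and $\E(Z-\bar x_q)^4\le Cb_{q+1}^4$. H\"older's inequality then gives $\E|Z-\bar x_q|\ge cb_{q+1}$, which proves the first claim.
\end{IEEEproof}

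For a subspace $U$ of real $L^2(0,\infty)$ with orthonormal basis $e_1,\dots,e_d$, let $\Psi_U(z)=(d!)^{-1/2}\det[e_l(z_{l'})]$. Fix $x>0$, let $\chi$ be the indicator of $(x,\infty)$, and let $\nu(z)$ count the coordinates above $x$. Write $\nu_U$ for this count under the pdf $\Psi_U^2$.

Let $U_0=\operatorname{span}(\phi_0,\dots,\phi_{s-1})$ and $\Psi_0=\Psi_{U_0}$. The unordered eigenvalues have pdf $\Psi_0^2$. Let a nonzero linear functional $L$ on $U_0$ act on the first variable of $\Psi_0$. Choosing a basis adapted to $\ker L$ gives
\begin{equation}\label{fun}
s\int(L\Psi_0)^2\,\one\{\nu(z_2,\dots,z_s)=i-1\}\,dz_2\cdots dz_s=\|L\|^2\Pr\{\nu_{\ker L}=i-1\}.
\end{equation}
For evaluation at $x$, whose kernel we call $U_x$, this reads $p_i(x)=K_s(x)\Pr\{\nu_{U_x}=i-1\}$.

\begin{lemma}\label{l3}
If $U\supset U_0$ has dimension $s+1$, then $K_s(x)\Pr\{\nu_U=i\}\le p_i^*(x)$. If $U\subset U_0$ has dimension $s-1$, then $K_s(x)\Pr\{\nu_U=i-1\}\le p_i^*(x)$.
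\end{lemma}
\begin{IEEEproof}
By Andr\'eief's identity, $\nu_U$ is a sum of independent Bernoulli variables whose means are the eigenvalues of the compression of $\chi$ to $U$ (see \cite{HKPV}). If $U'\subset U$ has codimension one, these eigenvalues interlace. Hence $\nu_{U'}\le\nu_U\le\nu_{U'}+1$ in the stochastic order. Realize all the counts as quantile transforms of one uniform variable, so that these inequalities hold almost surely. Either event in the statement then implies $\nu_{U_0}\in\{i-1,i\}$, and so $\nu_{U_x}\in\{i-2,i-1,i\}$.
\end{IEEEproof}

\section{Hermite expansion of spectral functions}\label{aC}
Define the complex Hermite polynomials by $e^{uz+v\bar z-uv}=\sum h_{pq}(z)u^pv^q/\sqrt{p!\,q!}$. Their products $h_{\alpha\beta}(\bH)$ over the entries, indexed by arrays $\alpha,\beta\in\mathbb N_0^{s\times t}$, form an orthonormal basis. The generating function gives $\partial_zh_{pq}=\sqrt p\,h_{p-1,q}$ and, under (\ref{model}),
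\[
\E[h_{\alpha\beta}(\bH_2)\mid\bH_1]=\rho^\alpha\bar\rho^{\,\beta}h_{\alpha\beta}(\bH_1),\qquad \rho^\alpha=\prod_{m,n}\rho_{mn}^{\alpha_{mn}} .
\]

Call a real $f\in L^2$ \emph{spectral} if it depends only on the singular values, and write $f=\sum f_{\alpha\beta}h_{\alpha\beta}$. By invariance under row and column phases, $f_{\alpha\beta}=0$ unless $(\alpha,\beta)$ is \emph{balanced}, meaning that $\alpha$ and $\beta$ have the same row sums and the same column sums. Their common total $k$ is the \emph{level}.

Let $f_k$ be the level-$k$ part of $f$, and $w_k(f)=\|f_k\|^2$. Then $f_k$ is spectral. It is a symmetric polynomial of degree at most $k$ in the eigenvalues, orthogonal to those of lower degree.

Let $\tau(\alpha,\beta)$ be the average of $\rho^\alpha\bar\rho^{\,\beta}$ over all row and column permutations of $\bR$. The coefficients of a spectral function are invariant under these permutations. Hence, for spectral $f$ and $g$,
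\begin{equation}\label{exp}
\E[f(\bH_1)g(\bH_2)]=\sum_{\alpha,\beta}\overline{f_{\alpha\beta}}\,g_{\alpha\beta}\,\tau(\alpha,\beta).
\end{equation}
In the equicorrelated model, $\tau=r^k$.

Let $d_v$ run over all the row sums and column sums of $\alpha$, and put
\[
X=\sum_vd_v(d_v-1),\qquad Y=\sum_{m,n}\alpha_{mn}\beta_{mn},\qquad \Delta=\sum_{m,n}\partial_{mn}\bar\partial_{mn},
\]
where $\partial_{mn}$ and $\bar\partial_{mn}$ are the Wirtinger derivatives in the entry $(m,n)$.

\begin{lemma}\label{l4}
For spectral $f$ and $k\ge1$, the sums over level $k$ satisfy
\[
\sum|f_{\alpha\beta}|^2X\le\frac{4k^2}{s}w_k(f),\qquad
\sum|f_{\alpha\beta}|^2Y\le\frac{2k^2}{s}w_k(f)+\frac{\|\Delta f_k\|^2}{st}.
\]
If $f$ is also bounded and invariant under scaling of $\bH$, then $\Delta f_k=-(k-1)f_{k-1}$.
\end{lemma}
\begin{IEEEproof}
The rows contribute $\sum_{m,n,n'}\|\partial_{mn}\partial_{mn'}f_k\|^2$ to the first sum. By unitary invariance, the $m$th coordinate direction may be replaced by a uniform unit vector $z\in\mathbb C^s$. Use
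\[
\E[z_{m_1}z_{m_2}\bar z_{m_3}\bar z_{m_4}]=\frac{\delta_{m_1m_3}\delta_{m_2m_4}+\delta_{m_1m_4}\delta_{m_2m_3}}{s(s+1)} .
\]
The contribution is then at most
\[
\frac2{s+1}\sum_{m,n,m',n'}\|\partial_{mn}\partial_{m'n'}f_k\|^2=\frac{2k(k-1)}{s+1}w_k .
\]
The columns are treated in the same way.

Put $T_{mn,m'n'}=\partial_{mn}\bar\partial_{m'n'}f_k$. The second sum is $\sum_{m,n}\|T_{mn,mn}\|^2$. Averaging over both the row and the column direction shows that $(s+1)(t+1)$ times this sum equals
\[
\sum\|T_{mn,m'n'}\|^2+\sum_{n,n'}\Big\|\sum_mT_{mn,mn'}\Big\|^2+\sum_{m,m'}\Big\|\sum_nT_{mn,m'n}\Big\|^2+\|\Delta f_k\|^2 .
\]
The first term is $k^2w_k$. By the Cauchy--Schwarz inequality, the next two are at most $sk^2w_k$ and $tk^2w_k$. This gives the second bound.

Let $\Lambda$ multiply $h_{\alpha\beta}$ by half its total degree, so that $\Lambda f_k=kf_k$. The generating function shows that $\Lambda+\Delta$ is half the Euler operator, which annihilates a scale-invariant $f$ as a tempered distribution. Testing against polynomials of level $k-1$ gives $(k-1)f_{k-1}+\Delta f_k=0$.
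\end{IEEEproof}

\begin{lemma}\label{l5}
Let $f=\one\{\lambda_i\le x\}$, $S=\tr\bH_1\bH_1^{\mathcal H}$ and $\tilde f=\E[f\mid\bH_1/\sqrt S]$. For $r\in[0,1]$ and integers $\ell\ge1$,
\begin{equation}\label{wts}
\sum_kw_k(f)(1-r^k)\le C\theta_i\sqrt{s(1-r)},\qquad \sum_{k=1}^{\ell}w_k(f)\le C\ell\theta_i,\qquad \|f-\tilde f\|^2\le C\theta_i .
\end{equation}
\end{lemma}
\begin{IEEEproof}
\emph{First bound.} The sum equals $\frac12\E|f(\bH_1)-f(\bH_2)|$ in the equicorrelated model. We use the rotation argument of \cite{Le}. Let $\bH(\vartheta)=\bH_1\cos\vartheta+\mathbf\Xi\sin\vartheta$ for $0\le\vartheta\le\arccos\sqrt r\le\frac\pi2\sqrt{1-r}$. The matrices $\bH(\vartheta)$ and $\bH'(\vartheta)$ are independent standard Gaussians. So a Lipschitz $g$ satisfies
\[
\E|g(\bH_1)-g(\bH_2)|\le C\sqrt{1-r}\;\E|\nabla g| .
\]
Approximate $f$ by ramp functions $g$ of $\sqrt{\lambda_i}$. Then $\E|\nabla g|$ is at most the supremum of the pdf of $\sqrt{\lambda_i}$, which is at most $C\sqrt s\,\theta_i$ by (\ref{dens}).

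\emph{Second bound.} For $\ell>s/2$ it follows from $\theta_i\ge(2s)^{-1/2}$, so assume $\ell\le s/2$. For $A\subset\mathbb N_0$ with $|A|=s$, let $\Psi_A$ be the normalized determinant of $\{\phi_q\}_{q\in A}$. The functions $\Psi_A/\Psi_0$ form an orthonormal basis of the spectral functions. Each is a symmetric polynomial of degree
\[
k(A)=\sum_{q\in A}q-\binom s2 ,
\]
and hence has level $k(A)$. If $1\le k(A)\le\ell$, the smallest index missing from $A$ lies in $[s-\ell,s-1]$. Define
\[
(\phi\wedge\Psi)(z_0,\dots,z_s)=(s+1)^{-1/2}\sum_l(-1)^l\phi(z_l)\Psi(z_0,\dots,\widehat{z_l},\dots,z_s).
\]
For antisymmetric $\Psi$ we have $\|\phi_q\wedge\Psi\|^2=\sum_{A\not\ni q}\langle\Psi,\Psi_A\rangle^2$. Therefore
\[
\sum_{k=1}^\ell w_k(f)\le\sum_{q=s-\ell}^{s-1}\|\phi_q\wedge(f\Psi_0)\|^2 .
\]
With $\nu=\nu(z_0,\dots,z_s)$, the value of $f$ when $z_l$ is omitted is $\one\{\nu<i\}+\chi(z_l)\one\{\nu=i\}$. Since $\phi\wedge\Psi_0=0$ for $\phi\in U_0$,
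\[
\phi_q\wedge(f\Psi_0)=\one\{\nu=i\}\;\psi\wedge\Psi_0 ,
\]
where $\psi$ is the component of $\chi\phi_q$ orthogonal to $U_0$. Now $\|\psi\|^2\le\chi_q(1-\chi_q)$ and $b_{q+1}\ge\sqrt{st}/2$. Assume $\psi\ne0$ and put $U=U_0\oplus\mathbb R\psi$. Lemmas~\ref{l2} and~\ref{l3} and (\ref{dens}) give
\[
\|\phi_q\wedge(f\Psi_0)\|^2=\|\psi\|^2\Pr\{\nu_U=i\}\le\frac{Cxp_i^*(x)}{\sqrt{st}}\le C\theta_i .
\]

\emph{Third bound.} The variable $S$ is independent of $\bH_1/\sqrt S$ and has a gamma cdf $\Gamma$ of shape $st$. Lemma~\ref{l2}, with $q=0$ and $a+1$ replaced by $st$, gives $\Gamma(y)(1-\Gamma(y))\le Cy\Gamma'(y)/\sqrt{st}$. Put $\omega=\lambda_i/S$. Then $\tilde f=\Gamma(x/\omega)$, and
\[
\|f-\tilde f\|^2=\E[\tilde f(1-\tilde f)]\le\frac{C}{\sqrt{st}}\,\E\Big[\frac x\omega\,\Gamma'\Big(\frac x\omega\Big)\Big]=\frac{Cxp_i(x)}{\sqrt{st}}\le C\theta_i .
\]
\end{IEEEproof}

\section{Averaging the correlation profile}\label{aD}
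We use the following inequality \cite[Sec.~4.2.2]{BCLM}. Let $\pi$ be a uniform random permutation, and let $g_1,\dots,g_M\ge0$ depend on the restrictions of $\pi$ to pairwise disjoint sets. Then
\begin{equation}\label{bl}
\E\prod_bg_b\le\prod_b(\E g_b^2)^{1/2}.
\end{equation}

\begin{lemma}\label{l6}
Let $r=r(\bR)$ and $\epsilon=1-r$. For every balanced pair of level $k\ge1$,
\[
|\tau(\alpha,\beta)-r^k|\le C\Big[\Big(\frac Xk+\frac ks\Big)^{3/4}+\frac Yk+\epsilon e^{-k\epsilon/8}\Big].
\]
\end{lemma}
\begin{IEEEproof}
Put $\delta=X/k+k/s$. The left side is at most $2$, so we may assume $\delta\le1/8$ and $Y\le k/8$.

\emph{Step 1: phases.} Multiplying rows and columns of $\bR$ by phases changes neither $\tau$ nor the singular values. So we may assume that the leading singular vectors $u,v$ of $\bR$ are nonnegative. Normalize each to have mean square $1$, and write $\langle\cdot\rangle$ for the mean over $(m,n)$. Then $\sqrt r=\langle u_m\rho_{mn}v_n\rangle\le\langle u_mv_n\rangle$. Both $\langle|\rho_{mn}-u_mv_n|^2\rangle$ and $\langle|1-u_mv_n|^2\rangle$ are therefore at most $2-2\sqrt r\le2\epsilon$. Hence
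\begin{equation}\label{gauge}
\langle|1-\rho_{mn}|^2\rangle\le8\epsilon .
\end{equation}

\emph{Step 2: splitting into cycles.} View $(\alpha,\beta)$ as a bipartite multigraph $\mathcal G$ on the nonempty rows and columns, with $\alpha_{mn}$ red and $\beta_{mn}$ blue edges between $m$ and $n$. A vertex $v$ has $d_v$ edges of each color. Place the row vertices at distinct uniformly random rows of $\bR$, and the column vertices likewise. Weight each red edge by the entry of $\bR$ on which it falls, and each blue edge by the conjugate entry. Then $\tau=\tau(\mathcal G)$ is the expected product of the weights. There are at most $k\le s/8$ vertices on each side.

Take a vertex with $d\ge2$, and move one of its red edges and one of its blue edges to a new vertex. Call the result $\mathcal G'$, and let $I,I'$ be the positions of the old and the new vertex. Let $A(\cdot)$ be the weight of the two moved edges as a function of the position, and $B(\cdot)$ that of the $2(d-1)$ edges left behind. Let $Z$ be the weight of all other edges. Given the other positions, $I$ and $I'$ are exchangeable, so
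\[
\tau(\mathcal G)-\tau(\mathcal G')=\tfrac12\E\big[Z\,(A(I)-A(I'))\,(B(I)-B(I'))\big].
\]
Each edge falls on a uniform entry. By (\ref{gauge}), $\|1-A\|\le2\sqrt{8\epsilon}$ and $\|1-B\|\le2(d-1)\sqrt{8\epsilon}$. Thus $|\tau(\mathcal G)-\tau(\mathcal G')|\le64(d-1)\epsilon$, while $X$ decreases by $2(d-1)$. Repeating this operation produces a union $\mathcal G_0$ of alternating cycles, and $|\tau(\mathcal G)-\tau(\mathcal G_0)|\le32\epsilon X$.

Let $\tau^*$ be the expected weight of $\mathcal G_0$ when its vertices are placed independently. Given which positions coincide, the expected weight is $\tau$ of a quotient graph. This quotient splits back into $\mathcal G_0$, and its value of $X$ has mean $k(k-1)(1/s+1/t)$. Hence $|\tau^*-\tau(\mathcal G_0)|\le64\epsilon k^2/s$, and
\begin{equation}\label{split}
|\tau(\mathcal G)-\tau^*|\le64\,k\epsilon\,\delta .
\end{equation}

\emph{Step 3: evaluating the cycles.} A cycle with $2\ell$ edges contributes the factor $\pi_\ell=\tr(\bR\bR^{\mathcal H}/st)^\ell$ to $\tau^*$, and the numbers $\ell$ sum to $k$. The eigenvalues of $\bR\bR^{\mathcal H}/st$ have maximum $r$ and sum at most $1$. So
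\[
r^\ell\le\pi_\ell\le\min(r^{\ell-1},\,r^\ell+\epsilon^\ell).
\]
At most $Y$ cycles have $\ell=1$, so there are at most $(k+Y)/2\le3k/4$ cycles. It follows that $r^k\le\tau^*\le r^{k/4}\le e^{-k\epsilon/4}$.

If $\epsilon\le1/4$, then $\log(\tau^*/r^k)\le\sum_{\rm cycles}(\epsilon/r)^\ell\le2\epsilon Y+k\epsilon^2$, and so $\tau^*-r^k\le(2\epsilon Y+k\epsilon^2)e^{-k\epsilon/4}$. If $\epsilon>1/4$, then $\tau^*\le4\epsilon e^{-k\epsilon/4}$. In both cases,
\begin{equation}\label{cyc}
0\le\tau^*-r^k\le C\big(Y/k+\epsilon e^{-k\epsilon/8}\big).
\end{equation}

\emph{Step 4: decay of $\tau(\mathcal G)$.} Call a row vertex \emph{good} if it has $d=1$ and its edges lead to two different column vertices, both with $d=1$. At least $k-2X-Y\ge k/2$ row vertices are good. Each shares a column vertex with at most two others. So we can select $M\ge k/6$ good vertices with disjoint pairs of column vertices.

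Give each selected vertex an isolated partner row vertex; there is room because $2k\le s$. Average over the $2^M$ exchanges of selected vertices with their partners (similar pairings appear in \cite{Ro}). This gives $|\tau(\mathcal G)|\le\E\prod_{b=1}^Mg_b$, where $g_b$ is the function
\[
g=\tfrac12|A_m+A_{m'}|,\qquad A_m=\rho_{mn}\bar\rho_{mn'},
\]
evaluated at the two rows $m\ne m'$ and the two columns $n\ne n'$ of the $b$th selection. Apply (\ref{bl}) to the rows and then to the columns, to get $|\tau(\mathcal G)|\le(\E g^2)^{M/2}$.

Now $g^2\le\frac12+\frac12\operatorname{Re}(A_m\bar A_{m'})$. The mean of $A_m\bar A_{m'}$ over $m\ne m'$ is at most $|s^{-1}\sum_mA_m|^2=|N_{nn'}|^2$, where $\mathbf N=\bR^{\mathcal H}\bR/s$. Since $|N_{nn'}|^2\le\frac12(N_{nn}^2+N_{n'n'}^2)$, the mean of $|N_{nn'}|^2$ over $n\ne n'$ is at most its mean over all pairs. The latter is $\pi_2\le r$. Thus $\E g^2\le1-\epsilon/2$, and $|\tau(\mathcal G)|\le e^{-k\epsilon/24}$.

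Combining this with (\ref{split}) and $\tau^*\le e^{-k\epsilon/4}$ gives
\[
|\tau(\mathcal G)-\tau^*|\le(64k\epsilon\delta)^{3/4}\big(2e^{-k\epsilon/24}\big)^{1/4}\le C\delta^{3/4}.
\]
Adding (\ref{cyc}) completes the proof.
\end{IEEEproof}

\section{Joint cdf under an arbitrary profile}\label{aE}
\begin{IEEEproof}[Proof of Theorem~\ref{t2}]
Let $r=r(\bR)$ and $\epsilon=1-r$. For spectral $f$, put
\[
\mathcal E(f)=\sum_{\alpha,\beta}|f_{\alpha\beta}|^2\,|\tau(\alpha,\beta)-r^k|\le2\|f\|^2 .
\]
Take $f=\one\{\lambda_i\le x\}$, and let $g$ be the corresponding function for $j$ and $y$. By (\ref{exp}) and the Cauchy--Schwarz inequality,
\[
|F^{\bR}_{ij}(x,y)-F^{(r)}_{ij}(x,y)|\le\sqrt{\mathcal E(f)\mathcal E(g)} .
\]
It suffices to prove $\mathcal E(f)\le C\theta_i$.

Let $\tilde f$ be as in Lemma~\ref{l5}. It is spectral, bounded and scale invariant. For $1\le k\le s$, Lemmas~\ref{l4} and~\ref{l6} and H\"older's inequality bound the level-$k$ part of $\mathcal E(\tilde f)$ by
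\[
C\,w_k(\tilde f)\Big[\Big(\frac ks\Big)^{3/4}+\epsilon e^{-k\epsilon/8}\Big]+C\,\frac{k-1}{s}\,w_{k-1}(\tilde f).
\]
For $k>s$ that part is at most $2w_k(\tilde f)$, and for $k=0$ it vanishes. Now use
\[
\mathcal E(f)\le2\mathcal E(\tilde f)+4\|f-\tilde f\|^2,\qquad w_k(\tilde f)\le2w_k(f)+2w_k(f-\tilde f),
\]
and the third bound in (\ref{wts}). We obtain
\begin{equation}\label{fin}
\mathcal E(f)\le C\theta_i+C\sum_{k\ge1}w_k(f)\min\Big(1,\frac ks\Big)^{3/4}+C\epsilon\sum_{k\ge1}w_k(f)e^{-k\epsilon/8}.
\end{equation}

The first bound in (\ref{wts}), applied with correlation $1-1/\ell$, gives $\sum_{k\ge\ell}w_k(f)\le C\theta_i\sqrt{s/\ell}$. Grouping the levels dyadically, the first sum in (\ref{fin}) is at most $C\theta_i\sum_{\ell=2^m\le s}(\ell/s)^{1/4}\le C\theta_i$. The second bound in (\ref{wts}) and summation by parts give
\begin{equation}\label{abel}
\sum_{k\ge1}w_k(f)z^k\le\frac{C\theta_i}{1-z},\qquad 0\le z<1 .
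\end{equation}
So the last term of (\ref{fin}) is also at most $C\theta_i$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{c1}]
By Theorem~\ref{t2} and Proposition~\ref{p1}, it is enough to treat the equicorrelated model. There, (a) is the first bound in (\ref{wts}). Part (b) follows from (\ref{exp}), (\ref{abel}) and the Cauchy--Schwarz inequality.

For (c), the equicorrelated spectra are two samples of the stationary Laguerre process. The time between them is $-\log r$, on the clock for which $\lambda_1$ has quadratic variation $2\lambda_1$ per unit time. Huang and Zhang \cite{HZ} prove that the top path of this process converges to $\mathcal A$, uniformly on compact time intervals. In our normalization the centering is $b^2$, the space unit is $b^{4/3}(st)^{-1/6}$, and the time unit is $b^{2/3}(st)^{-1/3}$.
\end{IEEEproof}

\section{Optimality of the error bound}\label{aF}
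\begin{lemma}\label{l7}
We have $\sum_kk\,w_k(\lambda_i)=\mu_i$ and $\sum_kk^2w_k(\lambda_i)\le Cs\mu_i$.
\end{lemma}
\begin{IEEEproof}
The Dirichlet form of $\Lambda$ is $\frac14\E[\nabla f\cdot\nabla g]$, with real gradients. In terms of singular vectors, $\nabla\lambda_l=2\sqrt{\lambda_l}\,\mathbf u_l\mathbf v_l^{\mathcal H}$, and these gradients are mutually orthogonal. This gives the first claim.

For a symmetric polynomial $g$ in the eigenvalues, it also gives $\langle\Lambda g,\lambda_i\rangle=\E[\lambda_i\,\partial g/\partial\lambda_i]$. Integrate by parts in $\lambda_i$. The boundary terms vanish, because $\lambda_i\Psi_0^2$ vanishes at $\lambda_i=0$ and at collisions. Thus $\langle\Lambda g,\lambda_i\rangle=-\E[g\mathcal B]$, where $\mathcal B=2D_i\Psi_0/\Psi_0$ and $D_i$ is $D$ acting on $\lambda_i$.

Apply (\ref{fun}) to the functional $L_x\phi=D\phi(x)$, and then use Lemmas~\ref{l1}--\ref{l3}:
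\[
\E\mathcal B^2=4\int\|L_x\|^2\Pr\{\nu_{\ker L_x}=i-1\}\,dx\le C\int\big(sx+(x-a)^2+1\big)p_i^*(x)\,dx\le Cs\mu_i .
\]
Taking $g=\sum_{k\le\ell}k(\lambda_i)_k$ and letting $\ell\to\infty$ gives $\sum_kk^2w_k(\lambda_i)\le\E\mathcal B^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{p1}]
The lower bound on $\theta_i$ is in (\ref{dens}). Lemma~\ref{l7} and the Cauchy--Schwarz inequality give $\mu_i\le C\varsigma_i\sqrt{s\mu_i}$, so $\theta_i\le C$. This settles bounded $s$.

Let $s\to\infty$ and $b_\pm=\sqrt t\pm\sqrt s$. We use three known limits.
\begin{itemize}
\item $(st)^{1/6}b_+^{-4/3}(\lambda_1-b_+^2)$ converges to the Tracy--Widom law, for any $t\ge s$ \cite{RRV}.
\item So does $(st)^{1/6}b_-^{-4/3}(b_-^2-\lambda_s)$, if $a\to\infty$ \cite{RRV,LVX}.
\item For fixed $a$, $s\lambda_s$ has a nondegenerate limit law \cite{RR}.
\end{itemize}
By Lemma~\ref{l1}(a), $\varsigma_i$ is comparable to the interquartile range of $\lambda_i$, and $\mu_i$ is within $C\varsigma_i$ of the median. The three limits therefore give, respectively, $\theta_1$ of order $s^{-1/3}$, $\theta_s$ of order $(t/(as))^{1/3}=(1/s+1/a)^{1/3}$, and $\theta_s$ of order $1$. Every sequence of dimensions has a subsequence covered by these cases, so the constants are uniform.
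\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t3}]
\emph{Step 1: linearization.} Let the entries in a set $J$ have correlation $\rho\in[0,1]$, and let all others have correlation $1$. Let $\mathsf N$ multiply $h_{\alpha\beta}$ by its degree in the entries of $J$. For real $f$, put
\[
\mathcal L=\sqrt{1-\rho^2}\;\nabla_Jf(\bH_1)\cdot\mathbf\Xi .
\]
If $\mathsf Nf=nf$ and $\|f\|=1$, Gaussian integration by parts gives
\[
\|f(\bH_2)-f(\bH_1)-\mathcal L\|^2=2(1-\rho^n)+n(1-\rho^2)(1-2\rho^{n-1})\le4n^2(1-\rho)^2 .
\]
The errors for different $n$ are orthogonal. So, for $f=\lambda_i$,
\begin{equation}\label{lin}
\|\varphi_i-\lambda_i-\mathcal L\|\le2(1-\rho^2)\|\mathsf N\lambda_i\| .
\end{equation}
Below, $Z$ is a standard real Gaussian variable independent of $\bH_1$.

For the profile in the theorem, $J$ is the first row and $1-\rho^2=\eta$. The squared row sums of $\alpha$ add up to at most $X+k$. By symmetry among the rows and Lemmas~\ref{l4} and~\ref{l7},
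\[
\|\mathsf N\lambda_i\|^2\le\frac4s\sum_k\Big(\frac{4k^2}s+k\Big)w_k(\lambda_i)\le\frac{C\mu_i}s .
\]
Here $\mathcal L=\sqrt{2\eta\lambda_iV/s}\,Z$, where $V=s|(\mathbf u_i)_1|^2$. As $\mathbf u_i$ is uniform on the sphere, $\E V=1$, $\E V^2=2s/(s+1)\ge4/3$ and $\E V^3\le6$.

For the equicorrelated model, write $1-r=v\eta/s$. Then $\|\mathsf N\lambda_i\|^2\le Cs\mu_i$, and $\mathcal L$ has the same form with the constant $V=v$.

In both models, (\ref{lin}) is $O(\eta\sqrt{\mu_i/s})$, provided that $v$ is bounded. By (\ref{dens}), $\mu_i/\lambda_i$ is bounded in probability, and $s\mu_i\ge c$ by Lemma~\ref{l1}(c). So $\varphi_i/\lambda_i\to1$ in probability as $\eta\to0$. With $h=\sqrt{\eta/(2s)}$, it follows that
\begin{equation}\label{inc}
\frac{\sqrt{\varphi_i}-\sqrt{\lambda_i}}{h}-\sqrt V\,Z\to0\quad\text{in probability as }\eta\to0,
\end{equation}
uniformly in $s,t,i$ and in bounded $v$.

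\emph{Step 2: comparison.} Suppose the theorem is false. Then there is a sequence of parameters $(\eta,s,t,i,r)$ with $\eta\to0$ and $d:=\sup|F^{\bR}_{ii}-F^{(r)}_{ii}|<\eta\theta_i$. For $z>0$, define in each of the two models
\[
T(z)=\E\Big(1-\frac{|\sqrt{\varphi_i}-\sqrt{\lambda_i}|}{zh}\Big)_+=\frac1{zh}\int_{\mathbb R}\Pr\big\{\sqrt{\lambda_i},\sqrt{\varphi_i}\in(u,u+zh]\big\}\,du .
\]
The two integrands differ by at most $4d$. Put $W=\eta^{-1/4}/(\sqrt s\,\theta_i)$. Chebyshev's inequality gives $\Pr\{|\sqrt{\lambda_i}-\sqrt{\mu_i}|>W\}\le\sqrt\eta$. Separate the intervals $(u,u+zh]$ that meet $[\sqrt{\mu_i}-W,\sqrt{\mu_i}+W]$ from the rest. The two values of $T(z)$ then differ by at most
\[
4d\Big(\frac{2W}{zh}+1\Big)+\sqrt\eta\le C\Big(\frac{\eta^{1/4}}z+\sqrt\eta\Big)\to0 .
\]

Pass to a subsequence along which $v\to v_\infty\in[0,\infty]$ and $s|(\mathbf u_i)_1|^2\Rightarrow V_\infty$. The moment bounds show that $V_\infty$ is not constant. By (\ref{inc}), the value of $T(z)$ under $\bR$ tends to $\E(1-\sqrt{V_\infty}|Z|/z)_+>0$.

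In the equicorrelated model, the integrand of $T(z)$ has the form $\sum_kw_kr^k$ with $w_k\ge0$. So $T(z)$ is nonincreasing in $v$. If $v_\infty=\infty$, comparison with large fixed $v$ in (\ref{inc}) gives $T(z)\to0$, a contradiction. Hence $v_\infty<\infty$, and
\[
\E\big(z-\sqrt{V_\infty}|Z|\big)_+=\E\big(z-\sqrt{v_\infty}|Z|\big)_+\qquad\text{for all }z>0 .
\]
Thus $\sqrt{V_\infty}|Z|$ and $\sqrt{v_\infty}|Z|$ have the same law. Comparing second and fourth moments shows that $V_\infty$ is constant, which is again a contradiction.
\end{IEEEproof}

\end{document}
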